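# A one-page proof of the Rényi smoothing capacity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pathegama and Barg determined the least rate of a binary code that a given noise turns into an almost uniform distribution, as measured by Rényi divergence of order $\alpha\in(1,\infty]$. We give a short, self-contained proof. A greedy construction produces a linear code satisfying one pointwise inequality in which $\alpha$ does not appear. Hölder's inequality then gives every order at once. The proof uses no moment estimate for random sums and no separate argument for $\alpha=\infty$. It also gives a finite-length bound that one linear code satisfies for all orders simultaneously.

## 1. Statements and previous work

### Notation

Let $V=\mathbb F_2^n$, let $U$ be the uniform distribution on $V$, and write $\log=\log_2$. The symbol $\mathbb E_{x\in A}$ denotes the uniform average over a set $A$.

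A *code* is a nonempty set $C\subseteq V$, and its rate is $R(C)=\frac1n\log|C|$. A *noise kernel* is any probability distribution $r$ on $V$. A uniform codeword plus independent noise has distribution
$$P_C(x)=\mathbb E_{c\in C}\,r(x+c),$$
which is denoted $T_rf_C$ in [1]. For a distribution $P$ on $V$ and $1<\alpha<\infty$, put
$$H_\alpha(P)=\frac{1}{1-\alpha}\log\sum_xP(x)^\alpha,\qquad D_\alpha(P\|U)=n-H_\alpha(P).$$
The values at $\alpha=\infty$ are the limits as $\alpha\to\infty$, so $H_\infty(P)=-\log\max_xP(x)$.

Fix $\alpha\in(1,\infty]$ and a sequence of kernels $r_n$ on $\mathbb F_2^n$. A sequence of codes $(C_n)$ is *smoothing* if $D_\alpha(P_{C_n}\|U)\to0$. A rate $R$ is *achievable* if $R(C_n)\to R$ for some smoothing sequence. Put
$$\pi(\alpha)=\liminf_{n\to\infty}\frac{H_\alpha(r_n)}{n}.$$

### The theorem

The main theorem of Pathegama and Barg [1, Theorem 3.3] says that the threshold rate for smoothing, called the *smoothing capacity*, is $1-\pi(\alpha)$. We prove it in the following form.

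**Theorem 1.** *Let $(r_n)$ be any sequence of noise kernels and let $\alpha\in(1,\infty]$.*

*(i) The achievable rates form exactly the interval $[1-\pi(\alpha),\,1]$. Each of them is achieved by linear codes.*

*(ii) The minimum of $\liminf_n R(C_n)$ over smoothing sequences is $1-\limsup_n H_\alpha(r_n)/n$.*

There are two parts because [1] uses two conventions. Its Definition 3.2 defines achievable rates as above, while its Definition 3.3 writes the capacity as the infimum of $\liminf R(C_n)$. Both give $1-\pi(\alpha)$ when $H_\alpha(r_n)/n$ converges, as it does for Bernoulli noise and ball noise.

For other sequences, the formula $1-\pi(\alpha)$ must be read in the sense of (i). For example, let $r_n$ be uniform for even $n$ and a point mass for odd $n$. Then $1-\pi(\alpha)=1$, but alternating between $\{0\}$ and $V$ gives a smoothing sequence with $\liminf R(C_n)=0$. Theorem 1 gives the exact answer under both conventions.

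We deduce Theorem 1 from a finite-length statement.

**Theorem 2.** *Let $r$ be a noise kernel on $\mathbb F_2^n$, where $n\ge1$.*

*(a) For every code $C$ and every $\alpha\in(1,\infty]$,*
$$D_\alpha(P_C\|U)\ge n-\log|C|-H_\alpha(r).$$

*(b) For every $k\in\{0,\dots,n\}$ and $\varepsilon>0$, there is a linear code $C$ of dimension $k$ such that, for all $\alpha\in(1,\infty]$ simultaneously,*
$$D_\alpha(P_C\|U)\le\log(1+\varepsilon)+\frac1\theta\log\left(1+\Big(\frac n\varepsilon\,2^{\,n-k-H_\alpha(r)}\Big)^{\theta}\right),\qquad\theta=\min\{1,\alpha-1\}.\tag{1}$$

Part (a) is the easy direction. It is [1, Lemma 3.2], and we repeat its one-line proof. The difficulty lies in part (b).

### Previous proofs

For finite $\alpha$, the proofs known to me estimate the $\alpha$-th moment of $P_C(x)$ over a random code.

- **The original proof** [1, Appendix B] derives a recursion for moments of rational order from a fractional binomial expansion. It then inducts on the integer part of $\alpha$, and proves that $\pi$ is continuous in order to reach irrational orders. A separate Chernoff argument handles $\alpha=\infty$.
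- **Memoryless noise.** Yu and Tan [2] had treated $\alpha\le2$ and $\alpha=\infty$, and Samorodnitsky [3] had treated integer orders for Bernoulli noise. Yu [4] later treated all orders for discrete memoryless channels, mainly by the method of types.
- **Linear codes and hashing.** Pathegama and Barg [5] treated random linear codes for integer orders, and Yan and Ling [6] did so for all finite real orders above one. Both expand the moment and sort tuples of codewords by rank. The related hashing bounds in [7] use set partitions and Stirling numbers.
- **Rosenthal's inequality.** Li, Qiu and Zhang [8] use it for $2\le\alpha<\infty$, in the more general quantum setting.

Bounds in $\ell_\infty$ for random linear codes appear in [9], [10] and [12].

The shortest complete route that I can assemble from this literature has three parts: Jensen's inequality for $\alpha\le2$, Rosenthal's inequality for $2<\alpha<\infty$, and a Chernoff bound for $\alpha=\infty$. It is short only because Rosenthal's inequality already contains the required moment estimate.

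### What is new

The proof below replaces these arguments with a single one. Using the weight $F=1+tr$, we construct a code that smooths the damped kernel $r/F$ at every point. We then remove the damping by Hölder's inequality. To my knowledge, this reduction and the simultaneous bound (1) are new.

The only tools are averaging, Hölder's inequality, the triangle inequality, and $1+u\le e^u$. The construction yields a subspace, so there are also no repeated codewords to remove.

Two ideas are borrowed. Step 1 is the classical argument in which a potential at most squares when a generator is added. It was used for covering codes (see the history in [10]), for list decoding by Guruswami, Håstad, Sudan and Zuckerman [11], and for hashing by Jaber, Kumar and Zuckerman [12]. We follow the form in [12, Section 3], with a general weight in place of the exponential of an indicator. Damping the large values of a distribution is in the spirit of smooth entropy [13]. No result from these papers is assumed.

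## 2. Proof of Theorem 2

In both parts the code does not depend on $\alpha$. It therefore suffices to treat finite $\alpha$ and then let $\alpha\to\infty$ with everything else fixed. Write $s=\alpha-1>0$.

### Part (a)

Since $(\sum a_i)^\alpha\ge\sum a_i^\alpha$ for nonnegative $a_i$,
$$\sum_xP_C(x)^\alpha\ge|C|^{-\alpha}\sum_x\sum_{c\in C}r(x+c)^\alpha=|C|^{-s}\sum_yr(y)^\alpha.$$
That is, $H_\alpha(P_C)\le\log|C|+H_\alpha(r)$. ∎

### Part (b)

Put
$$t=\frac n\varepsilon\,2^{n-k},\qquad F=1+tr.$$
For a subspace $C\subseteq V$, define
$$G_C(x)=\prod_{c\in C}F(x+c),\qquad\Phi(C)=\mathbb E_{x\in V}\,G_C(x).$$

**Step 1: choose the code.** Let $C\ne V$ be a subspace, and consider
$$a(v)=\mathbb E_{x\in V}\,G_C(x)\,G_C(x+v).$$
The average of $a(v)$ over $v\in V$ is $\Phi(C)^2$. For $v\in C$ we have $a(v)=\mathbb E_x\,G_C(x)^2\ge\Phi(C)^2$. Hence some $v\notin C$ has $a(v)\le\Phi(C)^2$. For this $v$, the definition of $G_C$ gives $a(v)=\Phi(C\cup(C+v))$.

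So we can raise the dimension by one while at most squaring $\Phi$. Start from $\Phi(\{0\})=1+t2^{-n}$ and do this $k$ times. The result is a subspace $C$ of dimension $k$ with
$$\Phi(C)\le(1+t2^{-n})^{2^k}\le e^{n/\varepsilon}.$$

**Step 2: take logarithms.** For every $x$ we have $G_C(x)\le2^n\Phi(C)\le e^{n+n/\varepsilon}$. Since $\ln F\ge1-1/F=tr/F$, it follows that
$$t\sum_{c\in C}\frac rF(x+c)\le\ln G_C(x)\le n+\frac n\varepsilon.$$
Dividing by $t2^k=2^nn/\varepsilon$ gives
$$\mathbb E_{c\in C}\,\frac rF(x+c)\le(1+\varepsilon)\,2^{-n}\qquad\text{for every }x\in V.\tag{2}$$

**Step 3: apply Hölder.** Write $r=(r/F)^{s/\alpha}\,(rF^s)^{1/\alpha}$, and note that $s/\alpha+1/\alpha=1$. Hölder's inequality gives
$$P_C(x)^\alpha\le\Big(\mathbb E_{c\in C}\,\frac rF(x+c)\Big)^{s}\cdot\mathbb E_{c\in C}\,(rF^s)(x+c).$$
Bound the first factor by (2) and sum over $x$:
$$2^{sD_\alpha(P_C\|U)}=2^{sn}\sum_xP_C(x)^\alpha\le(1+\varepsilon)^s\sum_yr(y)F(y)^s.$$
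With the notation $\|g\|=\big(\sum_yr(y)|g(y)|^s\big)^{1/s}$, this says
$$2^{D_\alpha(P_C\|U)}\le(1+\varepsilon)\,\|1+tr\|.$$
The function $\|\cdot\|^\theta$ satisfies the triangle inequality. This is Minkowski's inequality for $s\ge1$, and it follows from $(u+w)^s\le u^s+w^s$ for $s<1$. Since $\|1\|=1$ and $\|r\|=2^{-H_\alpha(r)}$,
$$\|1+tr\|^\theta\le1+\big(t\,2^{-H_\alpha(r)}\big)^\theta.$$
This proves (1). ∎

## 3. Proof of Theorem 1

Let $\rho_n=1-H_\alpha(r_n)/n\in[0,1]$, so that $\limsup\rho_n=1-\pi(\alpha)$.

By Theorem 2(a), every smoothing sequence satisfies $R(C_n)\ge\rho_n-o(1)$. This gives the lower bounds in (i) and (ii).

For the other direction, let
$$k_n=\min\{n,\ \lceil n\rho_n+3\log n\rceil\},$$
so that $k_n/n=\rho_n+o(1)$. Apply Theorem 2(b) with $\varepsilon=1/n$ and any dimension $k$ satisfying $k_n\le k\le n$. If $k=n$, the code is $V$ and the divergence is zero. Otherwise $k\ge n\rho_n+3\log n$, and (1) gives
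$$D_\alpha(P_{C_n}\|U)\le\log(1+1/n)+\theta^{-1}\log(1+n^{-\theta})\longrightarrow0.$$
Taking $k=k_n$ proves (ii). For $R\in[1-\pi(\alpha),1]$, taking $k=\max\{k_n,\lceil Rn\rceil\}$ gives $k/n\to R$, which proves (i). ∎

## 4. Consequences and scope

The proof of the capacity theorem is now complete. The remarks below are not needed for it.

**One code is nearly optimal for all orders.** Put $\Delta_\alpha=\max\{0,\,n-k-H_\alpha(r)\}$. Every code of size $2^k$ has divergence at least $\Delta_\alpha$. The code from Theorem 2(b) with $\varepsilon=1$ satisfies
$$D_\alpha(P_C\|U)\le\Delta_\alpha+\log n+1+1/\theta\qquad\text{for all }\alpha\in(1,\infty].$$
This holds at every rate, whether above or below capacity.

**Random codes.** Appendix B of [1] proves achievability through a statement about independent random codewords. The same argument recovers that statement, with Markov's inequality in place of Step 1.

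Let $c_1,\dots,c_M$ be independent and uniform on $V$, and let $P(x)=\frac1M\sum_ir(x+c_i)$. Put
$$t=n^32^n/M,\qquad F=1+tr,\qquad\Phi=\mathbb E_{x\in V}\prod_iF(x+c_i).$$
By independence, the expectation of $\Phi$ is $(1+t2^{-n})^M\le e^{n^3}$. Hence $\Phi\le e^{n^3+n^2}$ with probability at least $1-e^{-n^2}$.

Steps 2 and 3 use neither linearity nor distinctness of the codewords. On this event, Step 2 gives (2) with right side $(n^3+n^2+n)/(tM)\le(1+2/n)2^{-n}$. Step 3 then gives, for all $\alpha\in(1,\infty]$,
$$D_\alpha(P\|U)\le\log(1+2/n)+\frac1\theta\log\Big(1+\big(n^3\,2^{\,n-H_\alpha(r)}/M\big)^\theta\Big).$$
If $r=r_n$ and $\frac1n\log M\to R>1-\pi(\alpha)$, the right side tends to zero. Off the event we still have $0\le D_\alpha(P\|U)\le n$. Therefore
$$\mathbb E\,2^{\lambda D_\alpha(P\|U)}\to1\qquad\text{for every fixed }\lambda>0.$$
For finite $\alpha$ and $\lambda=\alpha-1$, this is [1, Theorem B.3]. For $\alpha=\infty$ and $\lambda=1$, it is the $\ell_\infty$ conclusion of that appendix.

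**Scope.** The bound (1) is not designed to give the exact decay exponents studied in [4] and [8]. For a fixed integer order, the moment bound in [5] avoids the factor $n$ in (1). Step 1 is specific to the binary field, which is the setting of [1].
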